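\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\cO{\mathcal O}
\def\cJ{\mathcal J}
\def\cI{\mathcal I}
\def\tM{\widetilde M}
\def\tL{\widetilde L}
\def\Spi{Sp^\infty_{a,b}}
\def\chit{\chi_{\mathrm{top}}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}

\title[Two obstructions for cuspidal curves]{Short proofs of two obstructions
for rational cuspidal curves in Hirzebruch surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Borodzik and Moe found two restrictions on the singular points of a rational
cuspidal curve in a Hirzebruch surface, one on their semigroups and one on their
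spectra. We give a short proof of each. The first is reduced to counting
monomials, with neither Heegaard--Floer theory nor sheaf cohomology. The second
is read off from the signs of two Euler characteristics on a log resolution, with
no knot theory, and it holds for curves with arbitrary singularities.
\end{abstract}
\maketitle

\section{Introduction}

An irreducible curve $C$ on a smooth complex surface is \emph{cuspidal} if it has
a single branch at each of its points. Its singular points are then called
\emph{cusps}. One would like to know which collections of cusps occur on a curve
in a given homology class.

Two kinds of restrictions are well known in the projective plane. Varchenko
\cite{Var} bounded the spectra of the singular points in terms of the degree.
Fern\'andez de Bobadilla, Luengo, Melle-Hern\'andez and N\'emethi \cite{FLMN}
derived from B\'ezout's theorem an inequality for the semigroups of the cusps, and
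Borodzik and Livingston \cite{BL} showed by Heegaard--Floer theory that it is an
equality for rational cuspidal curves.

In \cite{BM} Borodzik and Moe obtained restrictions of both kinds for rational
cuspidal curves in the Hirzebruch surfaces $X_e$, $e\ge0$. The purpose of this
article is to prove their two theorems more simply. The first is the following;
the notation is explained in Section~\ref{sec:gen}. Rationality, which is assumed
in \cite{BM}, will not be needed.

\begin{theorem}\label{thm:semigroup}
Let $C\subset X_e$ be a cuspidal curve of type $(a,b)$, and put $w=a+be$ and
$g=(a-1)(b-1)+\frac12b(b-1)e$. If $m\in[-g,g]$ and $s_1,s_2$ are integers with
$m+g=s_1b+s_2w+1$, then
\[R(m+g)\ge P(s_1,s_2):=(s_1+1)(s_2+1)+\tfrac12s_2(s_2+1)e.\]
\end{theorem}

The proof in \cite{BM} uses $d$--invariants. An algebraic proof modelled on
\cite{FLMN} is given in \cite[Section~3.5]{BM} for $0<s_1<a$, $0\le s_2<b$, with
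the remark that a toric count of sections would extend this range. It uses an
inductive codimension lemma, an ampleness criterion, the vanishing of higher
cohomology and the Riemann--Roch theorem. Borodzik
\cite[Sections~2.2 and~2.3]{Bor} later treated arbitrary surfaces by means of the
same lemma, Riemann--Roch and Serre duality, under the hypothesis that no section
of the relevant line bundle vanishes on $C$.

Our proof is also a B\'ezout argument, and the system of linear equations in it is
the one from \cite[Proposition~2]{FLMN}. The simplification is that all the other
ingredients are removed. We give the four homogeneous coordinates of $X_e$ the
weights $b,b,a,w$. There are then at least $P(s_1,s_2)$ monomials of type
$(s_1,s_2)$, and their weight is smaller than that of the equation of $C$. This
settles the whole range of $s_1,s_2$ at once.

The second theorem involves the multiset $\Spi$ described in
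Table~\ref{table}, which is \cite[Table~1]{BM} in a more compact layout.

\begin{theorem}\label{thm:spectrum}
Let $C\subset X_e$ be any curve of type $(a,b)$, and let $Sp_1,\ldots,Sp_n$ be the
spectra of its singular points. If $x\in(0,1)$ and $x\notin\Spi$, then
\begin{equation}\label{eq:semic}
\begin{split}
\sum_{j=1}^n\#\bigl(Sp_j\cap(x,x+1)\bigr)&\le\#\bigl(\Spi\cap(x,x+1)\bigr),\\
\sum_{j=1}^n\#\bigl(Sp_j\setminus(x,x+1)\bigr)&\le\#\bigl(\Spi\setminus(x,x+1)\bigr).
\end{split}
\end{equation}
\end{theorem}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}\hline
$x\in(0,1)$ satisfies & multiplicity of $x$ & multiplicity of $1+x$\\\hline
$xw\in\Z$, $xb\notin\Z$ & $\fl{xb}$ & $b-1-\fl{xb}$\\\hline
$xw\notin\Z$, $xb\in\Z$ & $\fl{xa}$ & $a-1-\fl{xa}$\\\hline
$xw\in\Z$, $xb\in\Z$ & $xa+xb-1$ & $a+b-1-xa-xb$\\\hline
\end{tabular}
\medskip
\caption{The spectrum at infinity $\Spi$. Its only other element is $1$, with
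multiplicity $a+b-1$.}\label{table}
\end{table}

In \cite[Sections~4 and~5]{BM} one finds the link at infinity by blowing up and
down, computes its splice diagram, Alexander polynomial, equivariant signatures
and Hodge numbers, and applies the signature inequality of Borodzik and N\'emethi
\cite{BN}. We replace all these steps by two textbook vanishing theorems. The
table enters only as the list of jumps of a Riemann--Roch number; we neither use
nor reprove its interpretation as the spectrum of a link. The sheaves we work with
come from the theory of cyclic covers, as developed by Esnault \cite{Esn}, Loeser
and Vaqui\'e \cite{LV} and Budur \cite{Bud2}. What we add is their application to
\eqref{eq:semic}, including the case where $C$ is not transverse to the special
section.

\subsection{Structure}
Section~\ref{sec:gen} fixes the notation. Theorem~\ref{thm:semigroup} is proved in
Section~\ref{sec:semigroup}. Section~\ref{sec:spectrum}, which is independent of
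it, contains the proof of Theorem~\ref{thm:spectrum}. We close with two examples in
Section~\ref{sec:examples}.

\section{Generalities}\label{sec:gen}

\subsection{Hirzebruch surfaces}
The surface $X=X_e$ is the quotient of $(\C^2\setminus0)\times(\C^2\setminus0)$ by
the action
\[(u_0,u_1,v_0,v_1)\mapsto(\lambda u_0,\lambda u_1,\nu v_0,\lambda^e\nu v_1),
\qquad\lambda,\nu\in\C^*.\]
Let $L$ be a fibre of the map $(u_0:u_1)$, let $M_0=\{v_0=0\}$ be the special
section, and let $M=\{v_1=0\}\sim M_0+eL$. We have $L^2=0$, $L\cdot M_0=1$ and
$M_0^2=-e$.

A \emph{form of type $(s_1,s_2)$} is a polynomial in $u_0,u_1,v_0,v_1$ which the
action multiplies by $\lambda^{s_1+es_2}\nu^{s_2}$. If it is non-zero, its divisor
has class $s_1L+s_2M$. For $a,b\ge0$, a \emph{curve of type $(a,b)$} is a reduced
irreducible curve $C\sim aL+bM$; it is cut out by an irreducible form of type
$(a,b)$. Its arithmetic genus is $g$, and
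\begin{equation}\label{eq:bezout}
(s_1L+s_2M)\cdot C=s_1b+s_2w.
\end{equation}

\subsection{Singular points and semigroups}
Let $z_1,\ldots,z_n$ be the singular points of $C$; if there are none, let $n=1$
and let $z_1$ be any point of $C$. Suppose that $C$ is cuspidal, and let
$\gamma_j(\tau)$ be a one-to-one local parametrization of $C$ with
$\gamma_j(0)=z_j$. The \emph{semigroup} $S_j\subset\Z_{\ge0}$ consists of the orders
of the non-zero series $h(\gamma_j(\tau))$, where $h$ is holomorphic near $z_j$.
Such an order is the intersection number of $C$ and $\{h=0\}$ at $z_j$. The
function $R$ is defined by
\[R(k)=\min\Bigl\{\sum_{j=1}^n\#\bigl(S_j\cap[0,p_j)\bigr)\colon
p_j\in\Z,\ p_1+\ldots+p_n=k\Bigr\}.\]
We regard forms as functions near $z_j$ by fixing a local section of the quotient
map.

\section{A criterion from counting monomials}\label{sec:semigroup}

\begin{proof}[Proof of Theorem~\ref{thm:semigroup}]
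Write $P=P(s_1,s_2)$ and $t=s_1b+s_2w$, so that $-1\le t<2g$. We must show that
$R(t+1)\ge P$, and we may assume $P>0$. Then $b\ge1$, since for a fibre $s_2=t=-1$
and $P=0$. Also $s_2\ge0$, since otherwise
\[2bP=(s_2+1)\bigl(2(t+b)-s_2(a+w)\bigr)\le0.\]

The monomials
\[u_0^k\,u_1^{s_1+ei-k}\,v_0^i\,v_1^{s_2-i},\qquad 0\le i\le s_2,\quad 0\le k\le s_1+ei,\]
have type $(s_1,s_2)$, and there are at least $\sum_{i=0}^{s_2}(s_1+ei+1)=P$ of
them. Let $V$ be their span. Give $u_0,u_1,v_0,v_1$ the non-negative weights
$b,b,a,w$. The elements of $V$ have weight $t$, while the equation of $C$ has weight
\[ab+bw=2g+(2a+2b+be-2)>t.\]
So it divides no non-zero element of $V$.

Suppose that $R(t+1)<P$, and let $p_1+\ldots+p_n=t+1$ realize the minimum. Ask that,
for every $j$ and every $s\in S_j\cap[0,p_j)$, the coefficient of $\tau^s$ in
$F(\gamma_j(\tau))$ be zero. These are $R(t+1)<\dim V$ linear equations for
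$F\in V$, so they have a solution $F\ne0$. As $F$ does not vanish on $C$, the order
of $F(\gamma_j(\tau))$ lies in $S_j$, and is therefore at least $p_j$. By
\eqref{eq:bezout} we get $t\ge p_1+\ldots+p_n=t+1$, a contradiction.
\end{proof}

\section{A criterion from two Euler characteristics}\label{sec:spectrum}

The goal of this section is Theorem~\ref{thm:spectrum}. It is trivial for smooth
curves, so we assume that $C$ is singular; in particular $C\ne M_0$ and $b,w>0$.
Each inequality in \eqref{eq:semic} comes from one part of the following standard
theorem, in which $\equiv$ denotes numerical equivalence.

\begin{theorem}\label{thm:vanishing}
Let $Y$ be a smooth complex projective surface, $E$ a reduced divisor with simple
normal crossings, and $A$ an integral divisor.
\begin{itemize}
\item[(a)] \textup{(Kawamata--Viehweg; \cite[Theorem~9.1.18]{Laz}.)} If
$A\equiv H+\Theta$, where $H$ is a nef and big $\Q$--divisor and $\Theta$ is a
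$\Q$--divisor supported on $E$ with coefficients in $[0,1)$, then
$H^i(Y,K_Y+A)=0$ for $i>0$.
\item[(b)] \textup{(Bogomolov--Sommese; \cite[Corollary~6.9]{EV}.)} If $A$ is big,
then $\Omega^1_Y(\log E)(-A)$ has no non-zero global section.
\end{itemize}
\end{theorem}

We first express both spectra through Euler characteristics, then estimate the
contribution of $C\cap M_0$, and finally apply Theorem~\ref{thm:vanishing}. For
$x\in(0,1)$ put
\[N(x)=\sum_{j=1}^n\#\bigl(Sp_j\cap(0,x]\bigr),\qquad
N_\infty(x)=\#\bigl(\Spi\cap(0,x]\bigr),\qquad \delta=N_\infty-N.\]
We call $x$ \emph{generic} if it is rational and $xb,xw\notin\Z$.

\subsection{The spectra of the singular points}
The spectrum $Sp_j$ lies in $(0,2)$ and is symmetric about $1$, and its cardinality
is the Milnor number of $z_j$; see \cite[Section~II.8]{Kul}. Let $\mu$ be the sum of
these Milnor numbers, so that $\chit(C)=2-2g+\mu$.

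Choose the fibre $L$ so that it meets $C$ transversally in $b$ points, none of them
on $M_0$, and put $B=C+M_0+L$. Let $\pi\colon Y\to X$ be a composition of blow--ups
over $B\setminus L$ such that $E=\pi^{-1}(B)_{\mathrm{red}}$ has simple normal
crossings. Denote by $\tM$ and $\tL$ the strict transforms of $M_0$ and $L$.

Let $\Delta$ be a $\Q$--divisor supported on $B$ with coefficients in $[0,1)$. Its
multiplier ideal $\cJ(\Delta)=\pi_*\cO_Y(K_{Y/X}-\fl{\pi^*\Delta})\subset\cO_X$ has
finite colength, which we denote by $\ell(\Delta)$. We need two local facts. First,
the higher direct images of $\cO_Y(K_{Y/X}-\fl{\pi^*\Delta})$ are zero (local
vanishing, \cite[Theorem~9.4.1]{Laz}). Thus for each divisor $D$ on $X$,
\begin{equation}\label{eq:chi}
\chi\bigl(K_Y+\pi^*D-\fl{\pi^*\Delta}\bigr)=\chi(K_X+D)-\ell(\Delta).
\end{equation}
Second, the multiplicity of $x\in(0,1)$ in $Sp_j$ is the jump at $x$ of the colength
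of $\cJ(xC)$ at $z_j$. This goes back to Varchenko; see
\cite[main theorem and proof of Proposition~2.9]{Bud1}. Hence $N(x)=\ell(xC)$.

\subsection{The spectrum at infinity}

\begin{lemma}\label{lem:table}
The multiset $\Spi$ is symmetric about $1$ and has $2g+a+b-1$ elements. For generic
$x$ we have $N_\infty(x)=\chi(K_X+D_x)$, where $D_x=\ce{xb}M_0+\ce{xw}L$.
\end{lemma}

\begin{proof}
Put $p=\fl{xw}$ and $q=\fl{xb}$. For all $x\in(0,1)$ we claim that
\begin{equation}\label{eq:Ninfty}
N_\infty(x)=pq-\tfrac12eq(q+1).
\end{equation}
The right-hand side is a right-continuous step function which vanishes near $0$. In
the three cases of Table~\ref{table} it jumps by $q=\fl{xb}$, by $p-eq=\fl{xa}$ and
by $p+q-1-eq=xa+xb-1$, respectively. This proves \eqref{eq:Ninfty}.

Replacing $x$ by $1-x$ turns the middle column of the table into the last one,
which is the symmetry. For $x$ close to $1$, formula \eqref{eq:Ninfty} gives $g$,
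whence the cardinality. Finally, for generic $x$ we have $D_x=(q+1)M_0+(p+1)L$. As
$K_X\sim-2M_0-(e+2)L$, the number $\chi(K_X+D_x)=1+\frac12D_x\cdot(K_X+D_x)$ is the
right-hand side of \eqref{eq:Ninfty}.
\end{proof}

\subsection{Intersections with the special section}
Suppose that $C$ meets $M_0$ in $r\ge0$ points, with intersection numbers
$k_1,\ldots,k_r$. Their sum is $C\cdot M_0=a$. The next argument adapts the usual
proof of the restriction theorem for multiplier ideals \cite[Section~9.5]{Laz}.

\begin{lemma}\label{lem:section}
If $\Delta=xC+\alpha M_0+\beta L$ with rational $x,\alpha,\beta\in(0,1)$, then
\[N(x)\le\ell(\Delta)\le N(x)+\sum_{i=1}^r\fl{xk_i}.\]
\end{lemma}

\begin{proof}
The first inequality holds because $\cJ(\Delta)\subset\cJ(xC)$. For the second,
consider the exceptional divisor
\[G=K_{Y/X}-\fl{x\pi^*C}-\pi^*M_0+\tM.\]
Comparing coefficients gives $G\le K_{Y/X}-\fl{\pi^*\Delta}$, so
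$\cI=\pi_*\cO_Y(G)$ is an ideal of finite colength contained in $\cJ(\Delta)$. By
local vanishing, restriction to $\tM\cong M_0$ yields an exact sequence
\[0\to\cJ(xC)\otimes\cO_X(-M_0)\to\cI\to\pi_*\cO_{\tM}(G)\to0.\]
Over the $i$-th point of $C\cap M_0$, the curve $\tM$ meets exactly one other
component of $E$. It does so transversally, so this component has multiplicity $k_i$
in $\pi^*C$. Since $(K_Y+\tM)\cdot\tM=-2=(K_X+M_0)\cdot M_0$, we obtain
$G\cdot\tM=-\sum\fl{xk_i}$. As $\chi(-M_0)=0$, the sequence gives
$\chi(\cI)=1-N(x)-\sum\fl{xk_i}$. So $\cI$ has colength $N(x)+\sum\fl{xk_i}$.
\end{proof}

\subsection{The two Euler characteristics}

\begin{proposition}\label{prop:main}
For generic $x$ we have $\delta(x)\ge0$ and
\begin{equation}\label{eq:upper}
\delta(x)+\delta(1-x)\le 2g+a+b-1-\mu.
\end{equation}
\end{proposition}

\begin{proof}
Put $\Delta_x=xC+(\ce{xb}-xb)M_0+(\ce{xw}-xw)L$. Its three coefficients lie in
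$(0,1)$, and $\Delta_x+\Delta_{1-x}=B$. Since $C\sim bM_0+wL$, we have
$\Delta_x\equiv D_x$. Hence
\[A:=\pi^*D_x-\fl{\pi^*\Delta_x}\]
is numerically equivalent to the fractional part $\Theta$ of $\pi^*\Delta_x$.

For large $k$ the divisor $\tM+k\tL$ has positive intersection with both its
components, so it is nef and big. Let $H$ be a small positive rational multiple of
it. The coefficients of $\tM$ and $\tL$ in $\Theta$ lie in $(0,1)$, so both
$\Theta-H$ and $E-\Theta-H$ are effective. Thus Theorem~\ref{thm:vanishing}(a)
applies to $A\equiv H+(\Theta-H)$, and both $A$ and $E-A$ are big. With
\eqref{eq:chi} and the two lemmas, the first of these facts gives
\[0\le\chi(K_Y+A)=N_\infty(x)-\ell(\Delta_x)\le\delta(x).\]

Now let $W=\Omega^1_Y(\log E)$. It has rank two and determinant $K_Y+E$, so the
Serre dual of $W(-A)$ is $W(A-E)$. By Theorem~\ref{thm:vanishing}(b) neither has a
non-zero section, and therefore $\chi(W(-A))\le0$. On a surface
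$1-\operatorname{ch}W+\operatorname{ch}(\det W)=c_2(W)$, so Riemann--Roch and Serre
duality give
\[\chi(K_Y+A)-\chi(W(-A))+\chi(K_Y+E-A)=c_2(W).\]
By the logarithmic Gauss--Bonnet formula, $c_2(W)=\chit(Y\setminus E)$. The surface
$Y\setminus E$ is the complement of $C$ in $X\setminus(M_0\cup L)\cong\C^2$, and $C$
has $b+r$ points on $M_0\cup L$. We conclude that
\begin{equation}\label{eq:euler}
\chi(K_Y+A)+\chi(K_Y+E-A)\le1-\bigl(\chit(C)-b-r\bigr)=2g+b+r-1-\mu.
\end{equation}

It remains to bound the left-hand side from below. For small rational
$\varepsilon>0$,
\[E-A\equiv\pi^*D_{1-x}-\bigl(\ce{\pi^*\Delta_{1-x}}-E\bigr)
=\pi^*D_{1-x}-\fl{(1-\varepsilon)\pi^*\Delta_{1-x}}.\]
Set $x'=(1-\varepsilon)(1-x)$, so that $N(x')\le N(1-x)$. Formula \eqref{eq:chi} and
the two lemmas, applied to $\Delta_x$ and to $(1-\varepsilon)\Delta_{1-x}$, give
\[\chi(K_Y+A)\ge\delta(x)-\sum\fl{xk_i},\qquad
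\chi(K_Y+E-A)\ge\delta(1-x)-\sum\fl{x'k_i}.\]
As $x+x'<1$, the two sums add up to at most $\sum(k_i-1)=a-r$. Together with
\eqref{eq:euler}, this proves \eqref{eq:upper}.
\end{proof}

\subsection{The semicontinuity of the spectrum}

\begin{proof}[Proof of Theorem~\ref{thm:spectrum}]
By symmetry, the spectra $Sp_j$ have altogether $N(x)+N(1-x)$ elements outside
$(x,x+1)$, out of a total of $\mu$. Likewise $\Spi$ has $N_\infty(x)+N_\infty(1-x)$
such elements, out of $2g+a+b-1$. So the first inequality in \eqref{eq:semic} is
\eqref{eq:upper}, and the second is $\delta(x)+\delta(1-x)\ge0$.

The step function $\delta$ is right-continuous, so Proposition~\ref{prop:main} gives
$\delta\ge0$ on all of $(0,1)$. This proves the second inequality. For the first,
take a generic $y$ slightly smaller than $x$. Then $\delta(1-x)=\delta(1-y)$ and
$N(x)\ge N(y)$, while $N_\infty(x)=N_\infty(y)$ because $x\notin\Spi$. Hence
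\eqref{eq:upper} for $y$ implies \eqref{eq:upper} for $x$.
\end{proof}

\section{Examples}\label{sec:examples}

We illustrate the proofs on two cases taken from \cite[Section~6]{BM}.

\begin{example}
Let $e$ be even, and suppose that a curve of type $(4,4)$ in $X_e$ has a cusp with
semigroup generated by $3$ and $6e+10$. There are $2e+4$ monomials of type
$(1+e/2,1)$, and their weight is $6e+8$. The semigroup has only $2e+3$ elements in
$[0,6e+8]$, so there is no such curve. For $e\ge6$ this uses a value $s_1\ge a$.
\end{example}

\begin{example}
Suppose that a curve of type $(6,6)$ in $X_0$ has a cusp of type $(2,51)$. Then
$\mu=2g=50$, and the smallest spectral number is $\frac12+\frac1{51}$. For $x$ just
above $\frac12$, formula \eqref{eq:Ninfty} gives $\delta(x)+\delta(1-x)=9+4$. The
bound in \eqref{eq:upper} is $11$, so this curve does not exist either.
\end{example}

\end{document}
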